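\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\odd}{odd}

\begin{document}
\title[Odd cycle transversals in fullerene graphs: a short proof]{A short proof of the sharp bound on odd cycle transversals in fullerene graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faria, Klein and Stehl\'ik proved that the deletion of at most $\sqrt{12n/5}$ edges suffices to make an $n$-vertex fullerene graph bipartite, and determined when this many are needed. We give a short proof of both statements. The analysis of moats in the earlier proofs is replaced by an induction on the number of disjoint odd cycles, and the isoperimetric inequality quoted in those proofs is derived directly from Euler's formula.
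\end{abstract}

\maketitle

\section{Introduction}

An \emph{odd cycle transversal} of a graph $G$ is a set of edges which meets every odd cycle, and $\tau_{\odd}(G)$ denotes the least size of such a set. Equivalently, $\tau_{\odd}(G)$ is the number of edges missed by a maximum cut.

For triangle-free cubic graphs on $n$ vertices, Hopkins and Staton~\cite{HS} obtained the linear bound $\tau_{\odd}(G)\le\frac3{10}n$. Far fewer edges are needed when $G$ is a \emph{fullerene graph}, that is, a bridgeless cubic plane graph whose faces are pentagons and hexagons. For these graphs Do\v sli\'c and Vuki\v cevi\'c~\cite{DV} conjectured the bound $\sqrt{12n/5}$. Its order of magnitude was confirmed by Dvo\v r\'ak, Lidick\'y and \v Skrekovski~\cite{DLS}, and the conjecture was then settled in the following form.

\begin{theorem}[Faria, Klein and Stehl\'ik~\cite{FKS}]\label{thm:main}
Every fullerene graph $G$ on $n$ vertices satisfies $\tau_{\odd}(G)\le\sqrt{\frac{12}5n}$. The bound is attained if and only if $\Aut(G)\cong I_h$ and $n=60k^2$ for a positive integer $k$.
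\end{theorem}

The proof in~\cite{FKS} takes an optimal laminar packing of $T$-cuts in a refinement of the dual graph and normalises it into `moats' of three types. The area of each type is then estimated with an isoperimetric theorem from the thesis of Justus~\cite{Jus}. The only other proof we know is that of Nicodemos and Stehl\'ik~\cite{NS}, who extended the same method to graphs with smaller faces. They report in a footnote that Brinkmann found an error in a lemma underlying the theorem they quote from~\cite{Jus}, and that he sketched another proof of that theorem.

Our purpose is to give a simpler proof. We keep from~\cite{FKS} the refinement and the idea of bounding a packing by the area it occupies, and as in~\cite{NS} we treat the packing bound separately. There are three simplifications. The main one is an inductive statement: $k$ disjoint odd cycles which together enclose $p$ pentagons cover or enclose at least $5k^2/p$ vertices. It holds for arbitrary cycles, so there is no normalisation and there are no moats; the three types are handled at once by the inequality $p(6-p)\ge5$ for $1\le p\le5$. Secondly, by allowing patches to be disconnected and to have leaves, we prove the isoperimetric inequality in a few lines. Thirdly, we use Seymour's theorem on $T$-joins in its partition form, which removes the need for laminar families. This general min--max theorem is the only result quoted in the proof of the inequality, and its short proof is recalled in an appendix. To describe the extremal graphs by their symmetry we also use, as in~\cite{NS}, the classical list of icosahedral fullerene graphs.

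Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:joins} reduces the problem to one about disjoint odd cycles, and Section~\ref{sec:patches} contains the isoperimetric inequality. The bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:packing}, and the case of equality in Section~\ref{sec:extremal}.

\section{Notation and terminology}\label{sec:notation}

Graphs are finite and, except in the appendix, simple. We write $|G|$ for the number of vertices of $G$, and $\delta(X)$ for the \emph{cut} formed by the edges with exactly one end in $X\subseteq V(G)$. The largest number of vertex-disjoint odd cycles in $G$ is $\nu_{\odd}(G)$. In a cubic graph, edge-disjoint cycles are vertex-disjoint, and we simply call them \emph{disjoint}.

Fullerene graphs are regarded as drawn on the sphere. Each has exactly twelve pentagons, by Euler's formula. The duals $G^*$ of fullerene graphs $G$ are the triangulations of the sphere in which every degree is $5$ or $6$. The automorphism group of $G$ is $\Aut(G)$, and $I_h\cong A_5\times C_2$ is the full symmetry group of the regular dodecahedron.

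\section{$T$-joins and odd cycles}\label{sec:joins}

Let $H$ be a connected graph and let $T\subseteq V(H)$ have even size. A \emph{$T$-join} is a set $J\subseteq E(H)$ such that the vertices incident to an odd number of edges of $J$ are precisely those of $T$. Let $\tau(H,T)$ be the least size of a $T$-join. A component of a subgraph of $H$ is \emph{$T$-odd} if it contains an odd number of vertices of $T$, and $q(X)$ denotes the number of $T$-odd components of $H-X$. We need the following form of a theorem of Seymour~\cite{Sey}.

\begin{theorem}[Frank, Seb\H o and Tardos~\cite{FST}]\label{thm:FST}
If $H$ is connected and $T\subseteq V(H)$ has even size, then there is a partition $V_1,\dots,V_s$ of $V(H)$ such that $\sum_i q(V_i)\ge2\tau(H,T)$.
\end{theorem}

The \emph{refinement} $H^{\vartriangle}$ of a triangulation $H$ is obtained by placing a midpoint $m_{xy}$ on each edge $xy$ and joining the three midpoints of each face, which is thereby cut into four triangles. Midpoints have degree $6$, and the other degrees do not change. So if $G$ is a fullerene graph on $n$ vertices, the dual of $(G^*)^{\vartriangle}$ is a fullerene graph on $4n$ vertices. We denote it by $\widehat G$. The next lemma appears in dual form in~\cite{FKS}, with a different proof.

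\begin{lemma}\label{lem:refine}
Every fullerene graph $G$ satisfies $2\tau_{\odd}(G)\le\nu_{\odd}(\widehat G)$.
\end{lemma}

\begin{proof}
Let $H=G^*$, and let $T$ be the set of its vertices of degree $5$. If $J$ is a $T$-join, then all degrees in $H-J$ are even, so the edges of $G$ dual to those of $H-J$ form a cut. Hence $\tau_{\odd}(G)\le\tau(H,T)$, as observed by Hadlock~\cite{Had}.

Take the partition given by Theorem~\ref{thm:FST}. There are at least $2\tau_{\odd}(G)$ pairs $(i,K)$ in which $K$ is the vertex set of a $T$-odd component of $H-V_i$. Given such a pair, let $X\subseteq V(H^{\vartriangle})$ consist of $K$ and the midpoints of all edges with an end in $K$. An odd number of vertices of $X$ have odd degree, so the cut $\delta(X)$ of $H^{\vartriangle}$ has odd size. The dual edges form an edge-disjoint union of cycles of $\widehat G$, one of which must be odd.

To see that these odd cycles are disjoint, we show that any edge $e\in\delta(X)$ determines $(i,K)$. Note that in $H$, all neighbours of $K$ outside $K$ belong to $V_i$. If $e=xm_{xy}$, then $x\notin K$ and $y\in K$, so $x\in V_i$. If $e=m_{xy}m_{xz}$, then $x\notin K$ and exactly one of $y,z$ is in $K$, so $x$ and the other one are in $V_i$. In both cases $V_i$ is the part containing $x$. The edge $xy$, or the triangle $xyz$, then has exactly one vertex outside $V_i$, and this vertex determines $K$.
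\end{proof}

\section{Patches}\label{sec:patches}

A vertex of a plane graph is \emph{outer} if it is incident to the outer face, and \emph{inner} otherwise. By a \emph{patch} we mean a plane graph in which every bounded face is a pentagon or a hexagon, inner vertices have degree $3$, and outer vertices have degree at most $3$. A patch may be disconnected or empty. Deleting an outer vertex merges the faces around it into the outer face, so it leaves a patch and creates no pentagon. In particular, the inner vertices of a patch $P$ induce a patch, which we denote by $P^\circ$.

The role of the perimeter is played by the \emph{deficiency}
\[
d(P)=\sum_{v\in V(P)}\bigl(3-\deg_P(v)\bigr)=3|P|-2|E(P)|.
\]
Observe that $d(P^\circ)$ is the number of edges between inner and outer vertices of $P$.

Removing one boundary layer at a time is a familiar way to prove isoperimetric inequalities; see Bornh\"oft, Brinkmann and Greinus~\cite{BBG}, and Angel, Benjamini and Horesh~\cite{ABH}. We bound the size of a layer from both sides.

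\begin{lemma}\label{lem:layer}
Let $c$ be a real number, and let $P$ be a non-empty patch with at most $6-c$ pentagons. Then the outer face of $P$ has length at most $2d(P)-c$. If $P$ has minimum degree at least $2$, then
\begin{equation}\label{eq:layer}
2d(P^\circ)+c\le|P|-|P^\circ|\le2d(P)-c.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ have $m$ edges, $f$ bounded faces, and an outer face of length $\ell$ (with bridges counted twice). Adding up the face lengths gives $2m\ge\ell+6f-(6-c)$, and Euler's formula gives $f\ge m-|P|+1$. Hence $\ell\le6|P|-4m-c=2d(P)-c$.

Now let the minimum degree be at least $2$, and let $b=|P|-|P^\circ|$ be the number of outer vertices. Then $b\le\ell\le2d(P)-c$. Each outer vertex has at least two outer neighbours, and exactly $d(P)$ of the outer vertices have degree $2$. So $d(P^\circ)\le b-d(P)$, and therefore $2d(P^\circ)\le2b-2d(P)\le b-c$.
\end{proof}

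The next lemma is a version, for these more general patches, of the inequality that~\cite{FKS} and~\cite{NS} take from~\cite{Jus}.

\begin{lemma}\label{lem:iso}
Let $0<c\le5$, and let $P$ be a patch with at most $6-c$ pentagons. Then $c|P|\le d(P)^2$. If equality holds, then $P$ is empty or $c=5$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, and write $d=d(P)$. If $P$ has no edges, then $d=3|P|$ and both assertions are clear. Otherwise the outer face has length at least $2$, so $c\le2d-2$ by Lemma~\ref{lem:layer}.

If some vertex $v$ has degree at most $1$, then $v$ is outer and $d(P-v)\le d-1$, so $c|P|\le(d-1)^2+c<d^2$. If there is no such vertex, then~\eqref{eq:layer} gives $d(P^\circ)\le d-c$ and
\[
c|P|\le c|P^\circ|+c(2d-c)\le(d-c)^2+c(2d-c)=d^2.
\]
Suppose that equality holds here. If $P^\circ$ is non-empty, then $c=5$ by induction. If $P^\circ$ is empty, then $d=c$ and so $|P|=c$. But $P$ contains a cycle, and hence has a bounded face, so $|P|\ge5$ and again $c=5$.
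\end{proof}

\section{Packing odd cycles in fullerene graphs}\label{sec:packing}

Let $C$ be an odd cycle in a fullerene graph. The lengths of the faces on either side of $C$ have an odd sum, so each side contains an odd number of pentagons. Thus exactly one side contains at most five. The subgraph $D$ consisting of $C$ and everything on that side is the \emph{disk} of $C$. With the other side as its outer face, $D$ is a patch of minimum degree at least $2$, and $D^\circ=D-V(C)$.

Two disks contain at most ten pentagons, so they cannot cover the sphere. Consequently, the disks of two disjoint odd cycles are either disjoint, or one lies in the interior of the other.

\begin{lemma}\label{lem:packing}
Let $U$ be the union of the disks of $k\ge1$ disjoint odd cycles in a fullerene graph, and let $p$ be the number of pentagons lying in at least one of these disks. Then $|U|\ge5k^2/p$.
\end{lemma}

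\begin{proof}
We use induction on $k$. Let $D_1,\dots,D_s$ be the maximal disks, which are pairwise disjoint, and let $D_i$ contain $k_i$ of the cycles and $p_i$ pentagons. If $s\ge2$, then induction and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:several}
|U|=\sum_i|D_i|\ge5\sum_i\frac{k_i^2}{p_i}\ge\frac{5k^2}p.
\end{equation}

If $s=1$, then $U$ is a disk $D$. Put $c=5/p$. Since $1\le p\le5$, we have $c\le5$ and $p\le6-c$. The other $k-1$ disks lie in $D^\circ$ and contain at most $p$ pentagons, so $|D^\circ|\ge c(k-1)^2$, by induction or because $k=1$. Lemma~\ref{lem:iso} now gives $d(D^\circ)\ge c(k-1)$, and by~\eqref{eq:layer},
\begin{equation}\label{eq:one}
|D|\ge|D^\circ|+2d(D^\circ)+c\ge c(k-1)^2+2c(k-1)+c=ck^2,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:refine}, the fullerene graph $\widehat G$ contains $2\tau_{\odd}(G)$ disjoint odd cycles. Applying Lemma~\ref{lem:packing} to them, we obtain
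\begin{equation}\label{eq:final}
4n=|\widehat G|\ge|U|\ge\frac5p\bigl(2\tau_{\odd}(G)\bigr)^2\ge\frac5{12}\bigl(2\tau_{\odd}(G)\bigr)^2.
\end{equation}
Hence $\tau_{\odd}(G)^2\le\frac{12}5n$.
\end{proof}

\section{Extremal fullerene graphs}\label{sec:extremal}

Cut a pentagon into five triangles meeting at its centre, and divide each of them into $r^2$ triangles by lines parallel to its sides. We call the result an \emph{$r$-tile}. The \emph{cap} $B_r$ is the patch whose vertices are the $5r^2$ small triangles, two being adjacent when they share an edge. Thus $B_1$ is a pentagon, $B_r$ is obtained by surrounding $B_{r-1}$ with a ring of $5(r-1)$ hexagons, and $d(B_r)=5r$. The cap $B_r$ contains $r$ disjoint odd cycles, of lengths $5,15,\dots,10r-5$.

Let $H_r$ be the triangulation obtained by replacing every face of the dodecahedron by an $r$-tile, and note that $H_r^{\vartriangle}\cong H_{2r}$. Its dual $G_r$ is a fullerene graph on $60r^2$ vertices which has all the symmetries of the dodecahedron. Such graphs were classified long ago.

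\begin{theorem}[Goldberg~\cite{Gol}, Coxeter~\cite{Cox}]\label{thm:GC}
Up to isomorphism, the fullerene graphs whose automorphism group contains the icosahedral rotation group $A_5$ correspond bijectively to the pairs of integers $a\ge b\ge0$ with $a\ge1$. The graph corresponding to $(a,b)$ has $20(a^2+ab+b^2)$ vertices. Its automorphism group is $I_h$ if $b=0$ or $b=a$, and $A_5$ otherwise.
\end{theorem}

The equation $20a^2=60k^2$ has no solution in positive integers, so $G_k$ is the unique fullerene graph on $60k^2$ vertices with automorphism group $I_h$. It remains to show that the graphs $G_k$ are exactly the extremal ones.

\begin{lemma}\label{lem:caps}
If equality holds in Lemma~\ref{lem:packing}, then $r=k/p$ is an integer and $U$ consists of $p$ disjoint copies of $B_r$.
\end{lemma}

\begin{proof}
We follow the same induction. Equality in~\eqref{eq:several} means that $|D_i|=5k_i^2/p_i$ and $k_i/p_i=k/p$ for all $i$, and we apply the induction hypothesis to each $D_i$.

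Suppose that equality holds in~\eqref{eq:one}. If $k=1$, then $|D|=c\le5$, so $D$ is a pentagon. If $k>1$, then $D^\circ$ is non-empty and attains equality in Lemma~\ref{lem:iso}, so $c=5$ and $p=1$. Thus $|D^\circ|=5(k-1)^2$ and $d(D^\circ)=5(k-1)$. The union of the other $k-1$ disks lies in $D^\circ$, so it attains equality in Lemma~\ref{lem:packing} and is a copy of $B_{k-1}$. Having the same order and deficiency as $D^\circ$, it is all of $D^\circ$.

The outer cycle of $D$ has $5(2k-1)$ vertices. Of these, $5(k-1)$ have a neighbour in $D^\circ$, and $d(D)$ have degree $2$ in $D$, where $d(D)\ge5k$ by Lemma~\ref{lem:iso}. This accounts for all of them, so the cycle has no chord in $D$. Hence the edges leaving $D^\circ$ divide the rest of the disk into a ring of $5(k-1)$ faces. These are hexagons because $p=1$, so $D$ is a copy of $B_k$.
\end{proof}

The last step is to glue twelve caps together, as in~\cite{FKS}. Goedgebeur and McKay~\cite{GM} use a similar argument for fullerene graphs with distant pentagons.

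\begin{proof}[Proof of the case of equality in Theorem~\ref{thm:main}]
The twelve caps of $G_k$ contain $12k$ disjoint odd cycles. So $\tau_{\odd}(G_k)\ge12k=\sqrt{\frac{12}5\cdot60k^2}$, and $G_k$ attains the bound.

Conversely, suppose that $G$ attains the bound, and let $H=G^*$. Equality holds throughout~\eqref{eq:final}, so by Lemma~\ref{lem:caps} the vertices of $\widehat G$ are covered by twelve disjoint copies of some $B_r$. Dually, $H^{\vartriangle}$ is obtained by gluing twelve $r$-tiles along their boundary edges. The vertices of degree $5$ are the centres of the tiles, so six triangles meet at every other vertex. A tile has two triangles at each of its five corners, and three at each of its other boundary vertices. The only ways to write $6$ as a sum of twos and threes are $2+2+2$ and $3+3$, so corners meet only corners, three at a time. The tiles are therefore glued along whole sides, and form a map on the sphere with faces of length $5$ and vertices of degree $3$. The only such map is the dodecahedron, so $H^{\vartriangle}\cong H_r$.

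It follows that $n=15r^2$. A cubic graph has even order, so $r=2k$ for some integer $k$, and $H^{\vartriangle}\cong H_k^{\vartriangle}$. Finally, $H$ can be recovered from its refinement. Indeed, the vertices of degree $5$ belong to $H$, and the neighbours in $H$ of any $x\in V(H)$ are found by moving from $x$ to an adjacent midpoint and leaving it by the opposite edge. As $H$ is connected, this rule yields all of $H$. The same rule recovers $H_k$ from $H_k^{\vartriangle}$, so $H\cong H_k$ and $G\cong G_k$.
\end{proof}

\appendix
\section{The theorem of Frank, Seb\H o and Tardos}

For the reader's convenience we recall how Theorem~\ref{thm:FST} follows from the argument by which Seb\H o~\cite{Seb} proved Seymour's theorem. Nothing in this appendix is new.

Subdividing every edge once doubles $\tau(H,T)$, and preserves $q(X)$ for every set $X$ of original vertices. So it suffices to prove the following: \emph{if $H$ is a connected bipartite multigraph, then each colour class $W$ has a partition $W_1,\dots,W_s$ with $\sum_iq(W_i)\ge\tau(H,T)$.}

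We use induction on the size of a minimum $T$-join $J$, the case $J=\emptyset$ being trivial. Give weight $-1$ to the edges of $J$ and $+1$ to the others. Every cycle has even weight, and the minimality of $J$ is equivalent to the absence of negative cycles. Among the paths of least weight choose one, $R$, with fewest edges. Let $v$ be an end of $R$, and $e$ the edge of $R$ at $v$. Every non-trivial subpath of $R$ ending at $v$ is negative, so $e\in J$. Another edge of $J$ at $v$ would extend $R$ or close a negative cycle. So there is none, and $v\in T$.

Every cycle $C$ through $v$ which avoids $e$ has positive weight, and hence weight at least $2$. Indeed, if $C$ meets $R$ only in $v$, then deleting an edge at $v$ from $C$ leaves a path which extends $R$, and so has non-negative weight. Otherwise, follow $R$ from $v$ until it next meets $C$. This negative path forms a cycle with each of the two arcs of $C$ between its ends, so both arcs are positive.

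Contract $v$ and its neighbours to a single vertex $z$. The resulting multigraph $H'$ is bipartite, with $z$ taking the colour of the neighbours. Each cycle of $H'$ is a cycle of $H$, or arises from a cycle $C$ through $v$ by dropping the two edges at $v$. These have total weight $0$ if $C$ contains $e$, and $2$ otherwise. So $H'$ has no negative cycle, and $J-e$ is a minimum $T'$-join of $H'$. Here $T'$ agrees with $T$ away from $z$, and contains $z$ when an odd number of vertices of $T$ were contracted.

Take the partition given by induction. If $v\in W$, add the part $\{v\}$, which has $q(\{v\})\ge1$ since $v\in T$. If $v\notin W$, replace $z$ in its part by the neighbours of $v$; deleting this part now leaves $v$ as an extra $T$-odd component. The other parts contain no contracted vertex, so they keep their values of $q$. In both cases the sum increases by at least $1$, which completes the induction.

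\end{document}
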